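\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SR}{\operatorname{SpecRad}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}

\title[Non-reversible spectral gaps under positive Ricci curvature]{Optimal spectral gap estimates for non-reversible Markov chains of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reversible Markov chain whose coarse Ricci curvature is at least $K>0$ has spectral gap at least $K$.
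Ollivier asked what becomes of this estimate without reversibility.
We answer the question for the graph distance.
The smallest possible Poincar\'e constant is of exact order $K^{2}/\log^{2}(1/K)$,
and this order is attained by simple random walks on unweighted directed graphs.
We also determine the optimal bounds for the spectral radius, for the operator norm of lazy chains, for the singular value gap, and for the Cheeger constant.
\end{abstract}

\maketitle

\section{Introduction}

The Lichnerowicz theorem turns a positive lower bound for the Ricci curvature of a closed manifold into a spectral gap.
Ollivier \cite{O1} defined the coarse Ricci curvature of a Markov chain on a metric space as its contraction rate in the Wasserstein distance.
He showed that a reversible chain of curvature at least $K>0$ has spectral gap at least $K$ (see Proposition 30 in \cite{O1}).
Lin-Lu-Yau \cite{LLY} obtained the corresponding estimate for undirected graphs.

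For a non-reversible kernel $P$, the spectral gap has several inequivalent meanings.
It may refer to the spectral radius, to the operator norm, or to the Poincar\'e inequality.
Ollivier's non-reversible spectral gap problem asks what positive curvature implies for them (see Problem E in \cite{O2}).
On a finite state space his bound for the spectral radius remains valid.
For the other two quantities, estimates of order $K$ are known under additional information on the time reversal $P^{*}$.
Paulin \cite{P} used the curvatures of both $P$ and $P^{*}$.
Ozawa-Sakurai-Yamada \cite{OSY} bounded the first non-zero eigenvalue of the Chung Laplacian of a directed graph by the curvature of $(P+P^{*})/2$ (see Theorem 8.2 in \cite{OSY}).
Caputo-M\"unch-Salez \cite{CMS} proved entropy contraction at rate $K$ when $P^{*}$ has non-negative sectional curvature.
These hypotheses involve the stationary measure, which is usually unknown for a non-reversible chain.

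This leaves the following question:
How large a gap is forced by the curvature of $P$ alone?
Some relation between the distance and the chain is needed, since otherwise there may be no gap of any kind (see Example \ref{ex:doubling}).
We work with the graph distance, in the following setting (see Section \ref{sec:prelim} for details).
Let $P$ be an irreducible Markov kernel on a finite or countable set $V$,
and let $d(x,y)$ be the least number of steps in which the chain can pass from $x$ to $y$.
With $W$ the Wasserstein distance for $d$, put
\begin{equation*}
\ric(P):=\inf_{x\neq y}\left(1-\frac{W(P(x,\cdot),P(y,\cdot))}{d(x,y)}\right).
\end{equation*}
If $\mm$ is the stationary probability measure, the \textit{Poincar\'e constant} is
\begin{equation*}
\lambda(P):=\inf_{f}\frac{\frac{1}{2}\sum_{x,y\in V}(f(y)-f(x))^{2}\,\mm(x)P(x,y)}{\Var_{\mm}(f)},
\end{equation*}
where $f$ ranges over the non-constant real functions in $L^{2}(\mm)$.
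We write $\Vert P\Vert_{0}$ and $\SR(P)$ for the operator norm and the spectral radius of $P$ on the functions of mean zero in $L^{2}(\mm)$.
The kernel is \textit{lazy} if $P(x,x)\geq 1/2$ for all $x$.

\subsection{Main results and organization}
Section \ref{sec:prelim} fixes the notation.
In Section \ref{sec:estimates} we prove the following general bounds.

\begin{thm}\label{thm:lower}
Let $K\in (0,1)$, and let $P$ be an irreducible Markov kernel on a finite or countable set with $\ric(P)\geq K$.
Then $P$ has a unique stationary probability measure, and
\begin{equation*}
\SR(P)\leq \sqrt{1-K},\qquad \lambda(P)\geq \frac{K^{2}}{8\log^{2}(44/K)}.
\end{equation*}
If $P$ is lazy, then also $\lambda(P)/2\leq 1-\Vert P\Vert_{0}\leq \lambda(P)$.
\end{thm}

The proof is a short combination of standard arguments, starting from the path coupling bound of Bubley-Dyer \cite{BD}.
The estimate for the spectral radius is optimal on countable sets, by an elementary example (see Example \ref{ex:streak}).
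The estimate for $\lambda(P)$ loses a square and two logarithms compared with the reversible case.
Our main theorem says that all of this loss really occurs.

\begin{thm}\label{thm:main}
There are absolute constants $C,K_{0}>0$ with the following property.
For every $K\in (0,K_{0})$ there is a finite, simple, strongly connected, unweighted directed graph whose lazy simple random walk $P$ satisfies
\begin{equation*}
\ric(P)\geq K,\qquad \lambda(P)\leq \frac{C\,K^{2}}{\log^{2}(1/K)}.
\end{equation*}
\end{thm}

To our knowledge, it was not previously known that a bound $\lambda(P)\geq cK$ fails for the graph distance.
The counterexamples of M\"unch \cite{M1}, \cite{M2} under positive curvature concern logarithmic Sobolev inequalities;
they are reversible, and so satisfy $\lambda(P)\geq K$.

The proof of Theorem \ref{thm:main} occupies the remaining sections.
In Section \ref{sec:unweighted} we reduce it to the construction of a contracting kernel on an undirected graph.
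In Section \ref{sec:construction} we define such a kernel and estimate its curvature.
In Section \ref{sec:poincare} we estimate its Poincar\'e constant.

The same graphs are extremal for the singular value gap $\gamma(P)$ of Chatterjee \cite{Cha} and for the Cheeger constant $\Phi(P)$ (see Subsection \ref{sec:laplacian}).
Below, $\asymp$ denotes equality up to absolute constant factors.

\begin{cor}\label{cor:orders}
For all sufficiently small $K>0$,
\begin{gather*}
\inf_{P}\lambda(P)\asymp \inf_{P}\,(1-\Vert P\Vert_{0})\asymp \frac{K^{2}}{\log^{2}(1/K)},\\
\inf_{P}\gamma(P)\asymp \inf_{P}\Phi(P)\asymp \frac{K}{\log(1/K)},
\end{gather*}
where $P$ ranges over the lazy irreducible kernels on finite sets with $\ric(P)\geq K$.
\end{cor}

For the operator norm of kernels that are not lazy we obtain a weaker bound, whose optimality we leave open (see Remark \ref{rem:nonlazy}).

\section{Preliminaries}\label{sec:prelim}
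Here we collect the notions used later. General facts on Markov chains can be found in \cite{LP}.

\subsection{Directed graphs and Markov kernels}
Let $V$ be a finite or countable set with at least two elements, and let $P$ be an irreducible Markov kernel on $V$.
We abbreviate $P(x,\cdot)$ to $P_{x}$.
We write $x\to y$, and call $(x,y)$ an \textit{arc}, if $x\neq y$ and $P(x,y)>0$.
The \textit{graph distance} is
\begin{equation*}
d(x,y):=\min\{n\geq 0\mid P^{n}(x,y)>0\}.
\end{equation*}
It satisfies the triangle inequality but need not be symmetric.

A directed graph is \textit{simple} if it has no loops and no repeated arcs; pairs of opposite arcs are allowed.
Its \textit{simple random walk} $S$ moves to a uniformly chosen out-neighbor, and its \textit{lazy simple random walk} is $(I+S)/2$.

\subsection{Laplacian and spectral gaps}\label{sec:laplacian}
Suppose that $\mm$ is a stationary probability measure of $P$.
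Let $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ be the inner product and norm of $L^{2}(\mm)$, and let $L^{2}_{0}$ be the subspace of functions of mean zero.
For real $f$ we set
\begin{equation*}
\EE_{\mm}(f):=(f,f-Pf)=\frac{1}{2}\sum_{x,y\in V}(f(y)-f(x))^{2}\,\mm(x)P(x,y).
\end{equation*}
This is the quadratic form of the Laplacian $I-(P+P^{*})/2$ of Chung \cite{Chu}, where $P^{*}$ is the adjoint of $P$.
For finite $V$, the constant $\lambda(P)$ is thus the first non-zero eigenvalue of that Laplacian.
The \textit{singular value gap} \cite{Cha} and the \textit{Cheeger constant} are
\begin{equation*}
\gamma(P):=\inf_{f\in L^{2}_{0}\setminus\{0\}}\frac{\Vert f-Pf\Vert}{\Vert f\Vert},\qquad
\Phi(P):=\inf_{0<\mm(U)\leq 1/2}\frac{\sum_{x\in U,\,y\notin U}\mm(x)P(x,y)}{\mm(U)}.
\end{equation*}
We will use the inequalities
\begin{equation}\label{eq:relations}
1-\Vert P\Vert_{0}\leq \lambda(P),\qquad \gamma(P)^{2}\leq 2\lambda(P),\qquad \Phi(P)^{2}\leq 2\lambda(P).
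\end{equation}
The first follows from $(f,Pf)\leq \Vert P\Vert_{0}\Vert f\Vert^{2}$ on $L^{2}_{0}$.
The second follows from the Jensen inequality $\Vert f-Pf\Vert^{2}\leq 2\EE_{\mm}(f)$.
The third, which we need only for finite $V$, is the Cheeger inequality of \cite{Chu}.

\subsection{Optimal transport and Ricci curvature}
For probability measures $\nu_{0},\nu_{1}$ on $V$ let
\begin{equation*}
W(\nu_{0},\nu_{1}):=\inf_{\pi}\sum_{x,y\in V}d(x,y)\pi(x,y),
\end{equation*}
where $\pi$ has first marginal $\nu_{0}$ and second marginal $\nu_{1}$.
This quantity is jointly convex and satisfies the triangle inequality (see Subsection 2.3 in \cite{OSY} for the non-symmetric setting).
Since $d\geq 1$ off the diagonal,
\begin{equation}\label{eq:tv}
\frac{1}{2}\sum_{x\in V}\vert \nu_{0}(x)-\nu_{1}(x)\vert\leq W(\nu_{0},\nu_{1}).
\end{equation}

The following facts are standard (see \cite{BD}, Propositions 19 and 20 in \cite{O1}, and cf. Proposition 3.8 in \cite{OSY}).

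\begin{prop}\label{prop:path}
Let $K\in (0,1)$.
\begin{enumerate}
\item If $W(P_{x},P_{y})\leq 1-K$ whenever $x\to y$, then $\ric(P)\geq K$.
\item If $\ric(P)\geq K$, then $W(\nu_{0}P,\nu_{1}P)\leq (1-K)W(\nu_{0},\nu_{1})$ for all $\nu_{0},\nu_{1}$.
\end{enumerate}
\end{prop}

Neither statement needs the symmetry of $d$.
For (1), apply the triangle inequality along a shortest directed path.
For (2), average almost optimal couplings of $(P_{x},P_{y})$ against a coupling of $(\nu_{0},\nu_{1})$.

\section{General estimates}\label{sec:estimates}
This section contains the proof of Theorem \ref{thm:lower} and two examples that delimit it.

\subsection{Lower bounds}
\begin{lem}\label{lem:powers}
Assume $\ric(P)\geq K$ with $K\in (0,1)$.
Then $P$ has a unique stationary probability measure, and for all $n\geq 0$,
\begin{equation*}
\Vert P^{n}\Vert_{0}^{2}\leq \frac{4(1-K)^{n}}{K}.
\end{equation*}
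\end{lem}
\begin{proof}
We have $W(\delta_{x},P_{x})\leq 1$.
Proposition \ref{prop:path} gives $W(\delta_{x}P^{n},\delta_{x}P^{n+1})\leq (1-K)^{n}$.
By (\ref{eq:tv}), the measures $\delta_{x}P^{n}$ converge in total variation to a stationary probability measure $\mm$, which is unique by irreducibility.
Summing the geometric series, we get
\begin{equation*}
\sum_{y\in V}\vert P^{n}(x,y)-\mm(y)\vert\leq \frac{2(1-K)^{n}}{K}.
\end{equation*}
For $f\in L^{2}_{0}$ we have $P^{n}f(x)=\sum_{y}(P^{n}(x,y)-\mm(y))f(y)$.
The Cauchy-Schwarz inequality therefore yields
\begin{equation*}
\vert P^{n}f(x)\vert^{2}\leq \frac{2(1-K)^{n}}{K}\sum_{y\in V}(P^{n}(x,y)+\mm(y))\vert f(y)\vert^{2},
\end{equation*}
and it remains to integrate against $\mm$.
\end{proof}

\begin{prop}\label{prop:gamma}
Under the assumption of Lemma \ref{lem:powers},
\begin{equation*}
\gamma(P)\geq \frac{K}{2\log(44/K)},\qquad \Phi(P)\geq \frac{K}{4\log(44/K)}.
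\end{equation*}
\end{prop}
\begin{proof}
We follow the usual comparison of these quantities with a mixing time (cf. \cite{Cha}, \cite{LP}).
Let $n:=\lceil K^{-1}\log(16/K)\rceil$.
Then $n\leq K^{-1}\log(44/K)$, and $\Vert P^{n}\Vert_{0}\leq 1/2$ by Lemma \ref{lem:powers}.
For $f\in L^{2}_{0}$,
\begin{equation*}
\frac{1}{2}\Vert f\Vert\leq \Vert f-P^{n}f\Vert\leq n\Vert f-Pf\Vert,
\end{equation*}
which is the first claim.
Next take $f:=\mathbf{1}_{U}-\mm(U)$ with $\mm(U)\leq 1/2$.
A trajectory from $U$ to its complement leaves $U$ at some step, and hence
\begin{equation*}
\frac{\mm(U)}{4}\leq \frac{\Vert f\Vert^{2}}{2}\leq (f,f-P^{n}f)=\sum_{x\in U,\,y\notin U}\mm(x)P^{n}(x,y)\leq n\sum_{x\in U,\,y\notin U}\mm(x)P(x,y).
\end{equation*}
This is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The bound for $\SR(P)$ follows from Lemma \ref{lem:powers} and the Gelfand formula.
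The bound for $\lambda(P)$ follows from Proposition \ref{prop:gamma} and (\ref{eq:relations}).
If $P$ is lazy, each $P_{x}$ has mass at most $1/2$ outside $x$, so the Cauchy-Schwarz inequality gives $\Vert f-Pf\Vert^{2}\leq \EE_{\mm}(f)$.
For real $f\in L^{2}_{0}$ we then have
\begin{equation*}
\Vert f\Vert^{2}-\Vert Pf\Vert^{2}=2\EE_{\mm}(f)-\Vert f-Pf\Vert^{2}\geq \lambda(P)\Vert f\Vert^{2}.
\end{equation*}
Thus $2(1-\Vert P\Vert_{0})\geq 1-\Vert P\Vert_{0}^{2}\geq \lambda(P)$.
The remaining inequality is part of (\ref{eq:relations}).
\end{proof}

\begin{rem}\label{rem:nonlazy}
Without laziness we still have $\Vert P\Vert_{0}^{2}\leq (1+K\lambda(P)/2)^{-1}$.
Indeed, if $x\to y$, then $\sum_{w}\min\{P(x,w),P(y,w)\}\geq K$ by (\ref{eq:tv}).
Consequently,
\begin{equation*}
K\,(Pf(x)-Pf(y))^{2}\leq 2\Var_{P_{x}}(f)+2\Var_{P_{y}}(f).
\end{equation*}
Summing against $\mm(x)P(x,y)$ gives $K\EE_{\mm}(Pf)\leq 2(\Vert f\Vert^{2}-\Vert Pf\Vert^{2})$, and the claim follows.
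Hence $1-\Vert P\Vert_{0}$ is always at least of order $K^{3}/\log^{2}(1/K)$.
We do not know the optimal order in this case.
\end{rem}

\subsection{Examples}
Both chains below are classical.
The first shows why the distance has to be tied to the kernel.

\begin{ex}\label{ex:doubling}
On $[0,1]$ let $Pf(x):=(f(x/2)+f((x+1)/2))/2$.
For the Euclidean distance this kernel has curvature $1/2$, and the Lebesgue measure is stationary.
The orthogonal functions $f_{j}(x):=\cos(2^{j+1}\pi x)$, $j\geq 0$, have mean zero and equal norms, and $Pf_{j+1}=f_{j}$.
Hence $\Vert P^{n}\Vert_{0}=1$ for all $n$, and $\SR(P)=1$.
The Rayleigh quotient of $f_{1}+\dots+f_{n}$ is $1/n$, so $\lambda(P)=0$.
\end{ex}

The second, a perturbation of the winning streak chain (see \cite{LP}), shows that the bound $\sqrt{1-K}$ is optimal.

\begin{ex}\label{ex:streak}
Let $0<\epsilon<K<1$ and $q:=(1-K)/(1-\epsilon)$.
On $\{0,1,2,\dots\}$ put
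\begin{equation*}
\mm(x):=(1-q)q^{x},\qquad P_{x}:=(1-\epsilon)\left(q\,\delta_{x+1}+(1-q)\,\delta_{0}\right)+\epsilon\,\mm.
\end{equation*}
Then $\mm$ is stationary, and $d=1$ off the diagonal.
Therefore $W$ is the total variation distance, and $\ric(P)=K$.
For $1<\theta<q^{-1/2}$, the function $f(x):=\theta^{x}$ lies in $L^{2}(\mm)$, and $Pf-(1-K)\theta f$ is constant.
So $(1-K)\theta$ is an eigenvalue of $P$ on $L^{2}_{0}$.
It follows that $\SR(P)\geq \sqrt{(1-\epsilon)(1-K)}$, where $\epsilon$ is arbitrarily small.
\end{ex}

\section{Unweighted directed graphs}\label{sec:unweighted}
The next proposition allows us to prescribe the distance and the kernel separately, and to disregard irreducibility.

\begin{prop}\label{prop:realization}
Let $V_{0}$ be the vertex set of a finite connected undirected graph, with graph distance $d_{0}$ and Wasserstein distance $W_{0}$.
Let $P_{0}$ be a Markov kernel on $V_{0}$ such that $P_{0}(x,y)=0$ whenever $d_{0}(x,y)>1$.
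Suppose that $\eta\in (0,1)$, $\Lambda>0$ and $f:V_{0}\to \mathbb{R}$ satisfy the following:
\begin{enumerate}
\item $W_{0}(P_{0}(x,\cdot),P_{0}(y,\cdot))\leq 1-\eta$ whenever $d_{0}(x,y)=1$;
\item $\Var_{\mm}(f)>0$ and $\EE_{\mm}(f)\leq \Lambda\Var_{\mm}(f)$ for every stationary probability measure $\mm$ of $P_{0}$.
\end{enumerate}
Then there is a finite, simple, strongly connected directed graph whose simple random walk $S$ satisfies $\ric(S)\geq \eta/2$ and $\lambda(S)\leq 2\Lambda$.
\end{prop}
\begin{proof}
Let $n\geq \vert V_{0}\vert$ be large; the constants in $O(\cdot)$ will not depend on $n$.
On $V:=V_{0}\times\{1,\dots,n\}^{2}$, draw an arc from $(x,i,j)$ to a different vertex $(x',i',j')$ if
\begin{equation*}
i'\leq nP_{0}(x,x'),\qquad \text{or if}\qquad j'=j\ \text{ and }\ d_{0}(x,x')\leq 1.
\end{equation*}
The arcs of the second kind connect all vertices with a given last coordinate, and give
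\begin{equation}\label{eq:lift}
d((x,i,j),(x',i',j))\leq d_{0}(x,x')\quad \text{for $x\neq x'$}.
\end{equation}
From every vertex, an arc of the first kind leads to any other value of the last coordinate.
Hence the graph is strongly connected, with diameter $O(1)$.
All out-degrees are $n^{2}+O(n)$, and
\begin{equation}\label{eq:projection}
\sum_{i',j'}S((x,i,j),(x',i',j'))=P_{0}(x,x')+O(1/n).
\end{equation}

Consider an arc $\mathbf{x}\to \mathbf{y}$ with first coordinates $x,y$, so that $d_{0}(x,y)\leq 1$.
Let $\pi$ be an optimal coupling of $P_{0}(x,\cdot)$ and $P_{0}(y,\cdot)$; its cost is at most $1-\eta$.
For each $(x',y')\in V_{0}^{2}$, choose $\lfloor n\pi(x',y')\rfloor$ pairs $((x',i'),(y',i''))$ with $i'\leq nP_{0}(x,x')$ and $i''\leq nP_{0}(y,y')$.
For $x'=y'$ we use $i'=i''=1,\dots,\lfloor n\pi(x',x')\rfloor$.
By the marginal conditions on $\pi$, the other pairs can then be chosen so that no first entry and no second entry is repeated.

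For each chosen pair and each $j'\in\{1,\dots,n\}$, match $(x',i',j')$ with $(y',i'',j')$.
Discard the match whose first entry is $\mathbf{x}$ and the match whose second entry is $\mathbf{y}$, if present.
What remains is a matching of $n^{2}-O(n)$ out-neighbors of $\mathbf{x}$ with out-neighbors of $\mathbf{y}$.
By (\ref{eq:lift}) and our choice for $x'=y'$, matched vertices over $(x',y')$ are at distance at most $d_{0}(x',y')$.
Give each match the mass $1/D$, where $D$ is the largest out-degree, and couple the remaining mass $O(1/n)$ arbitrarily.
This shows $W(S_{\mathbf{x}},S_{\mathbf{y}})\leq 1-\eta+O(1/n)$.
By Proposition \ref{prop:path}, $\ric(S)\geq \eta/2$ for all large $n$.

Finally, project the stationary measure of $S$ to $V_{0}$.
Along a subsequence these projections converge to some $\mm$, which is stationary for $P_{0}$ by (\ref{eq:projection}).
Again by (\ref{eq:projection}), the Rayleigh quotient of $(x,i,j)\mapsto f(x)$ tends to $\EE_{\mm}(f)/\Var_{\mm}(f)$ along this subsequence.
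Hence $\lambda(S)\leq 2\Lambda$ for infinitely many $n$.
\end{proof}

\section{Construction of the chain}\label{sec:construction}
We construct a kernel which contracts at rate $a/2$, but carries a function that takes time of order $a^{-1}\log(1/a)$ to cross its range by unit steps.

The underlying model is a shift register fed with random letters, that is, the walk on a de Bruijn graph.
This is a familiar example of a chain that mixes much faster than its reversibilizations.
A register which is erased at rate $a$ contracts, but remembers its input only for a time $1/a$.
We therefore use $k$ \textit{recorders}, which are erased independently; the oldest of them remembers a time of order $a^{-1}\log k$.
A \textit{reader} follows a slowly varying function of the stored word, and is refreshed from the oldest recorders.
The main difficulty is that all of them must store the same letters, although one step may change only one coordinate.
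This is the task of the \textit{emitter}.
It has positive curvature, and yet, with overwhelming probability, it delivers each letter either to everybody or to nobody.

From now on $a>0$ is sufficiently small, and
\begin{equation}\label{eq:parameters}
k:=\lfloor a^{-1/24}\rfloor,\quad N:=8k^{2},\quad \mu:=\frac{1}{32N^{3}},\quad \rho:=\frac{\mu}{8k},\quad \Delta:=\frac{k}{\mu}.
\end{equation}
Thus $k^{24}\leq 1/a\leq k^{25}$, $\Delta=2^{14}k^{7}$ and $\rho\Delta=1/8$.
A quantity is called \textit{negligible} if it is $O(k^{-j})$ for every fixed $j$.
We describe the dynamics by jump rates in continuous time.

\subsection{The emitter}
Let $A$ be a finite alphabet, to be specified in Subsection \ref{sec:full}.
Set
\begin{equation*}
H:=\{o\}\cup\{(s,u,v)\in A\times \mathbb{Z}^{2}\mid 0\leq v<u\leq N\},
\end{equation*}
with the convention $(s,u,u):=o$.
We make $H$ a connected undirected graph by joining each $(s,u,v)\neq o$ to $(s,u-1,v)$ and to $(s,u,v+1)$.
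Put $\chi(0):=0$, and $\chi(v):=1/16$ for $v\geq 1$.
The emitter moves along the edges of $H$ as follows:
\begin{align*}
o&\longrightarrow (s,N,N-1)&&\text{at rate $\rho/\vert A\vert$ for each $s\in A$},\\
(s,u,v)&\longrightarrow (s,u-1,v)&&\text{at rate $\mu u$},\\
(s,u,v)&\longrightarrow (s,u,v-1)&&\text{at rate $\mu v+\chi(v)$},\\
(s,u,v)&\longrightarrow (s,u,v+1)&&\text{at rate $\chi(v)$},
\end{align*}
where the last three lines apply to states other than $o$.

An \textit{excursion} is the part of the trajectory from a departure from $o$ to the next return.
Its \textit{letter} $s$ is uniform in $A$ and independent of the motion of $(u,v)$.
An excursion is called a \textit{broadcast} if it visits a state $(s,u,0)$ with $u\geq 1$.
After such a visit, $v$ stays zero until the excursion ends.
Let $p$ be the probability that an excursion is a broadcast. It does not depend on $A$.

\begin{lem}\label{lem:excursion}
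The following hold.
\begin{enumerate}
\item $p\geq 1/(2N)$.
\item The probability that an excursion visits a state with $1\leq v<u<N/2$ is at most $8^{-N/2}$.
\item From any state, the probability of not reaching $o$ by time $\Delta$ is at most $Ne^{-k}$.
\end{enumerate}
\end{lem}
\begin{proof}
Call \textit{slow} the moves that come from the terms $\mu u$ and $\mu v$.
Their total rate is at most $2\mu N$.
Start from $(s,u,v)$ with $1\leq v<u$.
Until the first slow move, the last coordinate is a symmetric nearest neighbor walk of total rate $1/8$, stopped on $\{0,u\}$.
By the gambler's ruin formulas, such a walk stops at $0$ with probability $(u-v)/u$, and its mean stopping time is $8v(u-v)$.
The probability that a slow move occurs before it stops is therefore at most
\begin{equation}\label{eq:slow}
2\mu N\cdot 8v(u-v)=\frac{v(u-v)}{2N^{2}}.
\end{equation}
For $(u,v)=(N,N-1)$ this gives $p\geq 1/N-1/(2N)$, which is (1).

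The right hand side of (\ref{eq:slow}) never exceeds $1/8$.
The event in (2) requires at least $N/2$ slow moves from states with $v\geq 1$, so (2) follows from the strong Markov property.

Until the emitter reaches $o$, the coordinate $u$ evolves as the number of survivors among at most $N$ individuals dying independently at rate $\mu$.
The emitter reaches $o$ no later than their extinction.
As $\mu\Delta=k$, we obtain (3).
\end{proof}

Define the \textit{intensity} $g:H\to [0,N]$ by $g(o):=0$ and
\begin{equation*}
g(s,u,v):=\min\{u-v,\,\max\{N/2-u,0\}\}.
\end{equation*}
It changes by at most $1$ along each edge of $H$.

\subsection{The recorders and the reader}\label{sec:full}
We introduce the remaining parameters
\begin{equation*}
r:=\rho p,\quad \tau:=k^{11},\quad T:=\frac{\log k}{4a},\quad M:=\left\lfloor \frac{rT}{20}\right\rfloor,\quad L:=\left\lfloor\frac{1}{32r}\right\rfloor.
\end{equation*}
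Lemma \ref{lem:excursion} gives $2^{-21}k^{-9}\leq r\leq \rho$.
Hence $M,L\to \infty$ as $a\to 0$, and for small $a$,
\begin{equation}\label{eq:scales}
r\tau\geq 2^{-21}k^{2},\quad \max\{\Delta,L\}\leq \frac{\tau}{10},\quad k^{24}\leq T\leq k^{26},\quad \frac{T}{700}\leq ML\leq T.
\end{equation}

Let $A:=\{1,\dots,2^{k}M\}$, and call the letters $1,\dots,2^{k}$ \textit{marked}.
A uniform letter is marked with probability $1/M$.
Let $\mathcal{W}$ be the set of words over $A$ of length at most $2M$, including the empty word.
A word $\omega$ \textit{receives} a letter $s$ in the following way.
If $\omega$ begins with $s$, it stays unchanged.
Otherwise $s$ is put in front of $\omega$, and the last letter is deleted if the length has become $2M+1$.
Set
\begin{equation*}
h(\omega):=\max\left(\{0\}\cup\{M-\vert j-M\vert \mid \text{the $j$-th letter of $\omega$ is marked}\}\right).
\end{equation*}
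Then $0\leq h\leq M$, and the reception of a letter changes $h$ by at most $1$.

Our state space is
\begin{equation*}
V_{0}:=H\times \mathcal{W}^{k}\times\left(\mathcal{W}\times\{0,1,\dots,ML\}\right).
\end{equation*}
A state has $k+2$ coordinates:
the emitter $\xi$, the recorders $\omega_{1},\dots,\omega_{k}$, and the reader $(\omega_{0},z)$, which counts as a single coordinate.
We regard $V_{0}$ as the Cartesian product of $H$ with $k+1$ complete graphs.
Its graph distance $d_{0}$ is the distance of the emitters in $H$ plus the number of other coordinates that differ.

Rank the recorders $1,\dots,k$ by decreasing length, breaking ties by the index, and call the first two \textit{leading}.
The process has five kinds of moves.
\begin{itemize}
\item \textit{Emitter moves.} The coordinate $\xi$ moves as described above.
\item \textit{Receptions.} If $\xi=(s,u,v)\neq o$, each of $\omega_{0},\dots,\omega_{k}$ independently receives $s$ at rate $\mu g(\xi)/(4k+4)$.
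\item \textit{Erasures.} Each of $\omega_{1},\dots,\omega_{k}$ is independently replaced by the empty word at rate $a$.
\item \textit{Ticks.} At rate $1/8$, the number $z$ moves by $1$ towards $Lh(\omega_{0})$, or stays if it equals this value.
\item \textit{Refreshes.} At rate $a$, one of the two leading recorders $\omega_{i}$ is chosen uniformly, and the reader is replaced by $(\omega_{i},Lh(\omega_{i}))$.
\end{itemize}
A move is counted even if it leaves the state unchanged.
The total rate is at most $1/4+3\mu N+\rho+(k+1)a\leq 1/2$.
Hence, if $\mathcal{G}$ is the generator of the process, then
\begin{equation*}
P_{0}:=I+\mathcal{G}
\end{equation*}
is a Markov kernel with the same stationary measures.
It vanishes on pairs with $d_{0}>1$.

\subsection{Ricci curvature of the chain}
\begin{prop}\label{prop:curvature}
If $d_{0}(x,y)=1$, then $W_{0}(P_{0}(x,\cdot),P_{0}(y,\cdot))\leq 1-a/2$.
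\end{prop}
\begin{proof}
We pair some moves of $x$ with moves of $y$, and let the others occur alone.
This gives rates $q(x',y')$ for the jumps $(x,y)\to (x',y')$, whose sum is at most $1$.
Putting the remaining mass on $(x,y)$, we obtain a coupling of $P_{0}(x,\cdot)$ and $P_{0}(y,\cdot)$ of cost $1+\Theta$, where
\begin{equation*}
\Theta:=\sum_{x',y'}q(x',y')\,(d_{0}(x',y')-1).
\end{equation*}
We have to arrange $\Theta\leq -a/2$.

\smallskip
\textit{Case 1: the emitters differ.}
We first show that the emitter moves contribute at most $-\mu+\rho$ to $\Theta$.
There are three types of edges in $H$.

Suppose that the emitters are $o$ and $(s,u,u-1)$.
Let all their moves occur alone.
The distance drops to $0$ at rate $\mu u+\chi(u-1)$.
The other moves have total rate $\mu(u-1)+\chi(u-1)+\rho$, and lead to distance at most $2$.
The contribution is at most $-\mu+\rho$.

Suppose that they are $(s,u,v)$ and $(s,u+1,v)$ with $v<u$.
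Pair the moves of the last coordinate, and pair the moves of the middle coordinate at rate $\mu u$.
After a paired move the emitters are still adjacent, also when the first becomes $o$.
The remaining move has rate $\mu$ and makes them equal.
The contribution is $-\mu$.

Suppose that they are $(s,u,v)$ and $(s,u,v+1)$ with $v+1<u$.
Pair the moves of the middle coordinate.
If $v\geq 1$, also pair the increases of the last coordinate, and pair its decreases at rate $\mu v+1/16$.
Paired moves preserve adjacency, and the remaining move, of rate $\mu$, makes the emitters equal.
If $v=0$, only the second emitter changes its last coordinate.
This leads to distance $0$ at rate $\mu+1/16$, and to distance at most $2$ at rate $1/16$.
In both situations the contribution is at most $-\mu$.

Next consider receptions.
If both intensities are positive, the two emitters carry the same letter.
We can therefore pair the receptions at the smaller of the two rates without changing the distance.
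The intensities differ by at most $1$, so the unpaired receptions have total rate at most $\mu/4$.
Erasures, ticks and refreshes are performed identically in $x$ and $y$.
Altogether $\Theta\leq -\mu+\rho+\mu/4\leq -\mu/2\leq -a/2$.

\smallskip
\textit{Case 2: the $i$-th recorders differ.}
Pair all corresponding moves.
Only a refresh can increase the distance, and the erasure of the $i$-th recorder makes the states equal at rate $a$.
The highest ranked recorder among those with index different from $i$ is the same in $x$ and $y$, and it is leading in both.
We let both refreshes choose it together, which has probability $1/2$.
Otherwise the distance becomes at most $2$.
Hence $\Theta\leq -a+a/2$.

\smallskip
\textit{Case 3: the readers differ.}
Pair all corresponding moves.
None of them increases the distance, and a refresh makes the states equal.
Hence $\Theta\leq -a$.
\end{proof}

\section{Poincar\'e constant of the chain}\label{sec:poincare}
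Our test function is the number $z$ stored by the reader.
We study its stationary law by running the process up to time
\begin{equation*}
t_{2}:=2t_{1},\qquad \text{where}\quad t_{1}:=k/a.
\end{equation*}
Note that $T+\Delta\leq t_{1}\leq k^{26}$.

\subsection{Typical trajectories}
The \textit{early phase} of a broadcast is the period in which $v=0$ and $N/8<u\leq N/4$.
Its \textit{late phase} is the period in which $v=0$ and $1\leq u\leq N/8$.
We call an excursion \textit{good} if it lasts at most $\Delta$ and one of the following holds:
\begin{itemize}
\item it is not a broadcast, and no reception occurs during it;
\item it is a broadcast, and each of $\omega_{0},\dots,\omega_{k}$ receives its letter both in the early phase and in the late phase.
\end{itemize}

\begin{lem}\label{lem:good}
The probability that an excursion is not good is negligible.
\end{lem}
\begin{proof}
By Lemma \ref{lem:excursion}, outside an event of negligible probability the excursion lasts at most $\Delta$, and $u\geq N/2$ as long as $v\geq 1$.
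If such an excursion is not a broadcast, then $g=0$ throughout.
If it is a broadcast, it enters $(s,N/4,0)$.

From there the emitter visits $(s,u,0)$ for $u=N/4,\dots,1$ in turn.
At these states $g=u$, and the emitter leaves at rate $\mu u$.
A given word thus receives $s$ during the visit with probability $1/(4k+5)$, independently for different $u$.
Each phase consists of $N/8=k^{2}$ visits.
The probability that some word misses some phase is at most $2(k+1)\exp(-k^{2}/(4k+5))$, which is negligible.
\end{proof}

\begin{lem}\label{lem:typical}
Uniformly in the initial state, the following hold outside an event of negligible probability.
\begin{enumerate}
\item The emitter reaches $o$ by time $\Delta$. All excursions starting in $[0,t_{2}]$ are good, and consecutive broadcasts among them have different letters.
\item In every subinterval of $[0,t_{2}]$ of length $\tau$, at least $r\tau/4$ and at most $2r\tau$ broadcasts start, and at least $\tau/16$ ticks occur.
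\item For every $t\in [t_{1},t_{2}]$, at least two recorders are not erased during $[t-T,t]$.
\item A refresh occurs during $[t_{1},t_{2}]$.
\end{enumerate}
\end{lem}
\begin{proof}
By \textit{idle time} we mean the total time that the emitter has spent at $o$.
In idle time, the excursions start according to a Poisson process of rate $\rho$, and they are independent and identically distributed.
So the broadcasts start according to a Poisson process of rate $r$.

Up to a negligible event, at most $k^{30}$ excursions start in $[0,t_{2}]$.
Two given broadcasts have the same letter with probability at most $2^{-k}$.
Hence (1) follows from Lemmas \ref{lem:excursion} and \ref{lem:good} by a union bound.

For (2), cover $[0,t_{2}+\tau]$ by consecutive intervals of length $\tau/100$.
Their number is polynomial in $k$, and $r\tau\geq 2^{-21}k^{2}$.
We apply the Chernoff bound for Poisson variables to each of them.
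Up to a negligible event, every closed idle time interval of length $\tau/2$ in $[0,t_{2}+\tau]$ then contains between $r\tau/4$ and $r\tau$ starts of broadcasts, and at most $\rho\tau$ starts of excursions.
Let $J\subset [0,t_{2}]$ be a real time interval of length $\tau$.
It corresponds to an idle time interval of length at most $\tau$.
Thus at most $2r\tau$ broadcasts and at most $2\rho\tau$ excursions start in $J$.
By (1), the emitter spends at most
\begin{equation*}
(2\rho\tau+1)\Delta=\tau/4+\Delta<\tau/2
\end{equation*}
units of time in $J$ away from $o$.
The idle time interval is therefore longer than $\tau/2$, so at least $r\tau/4$ broadcasts start in $J$.
The ticks form a Poisson process of rate $1/8$ in real time, and the same covering argument gives the bound for them.

Every interval in (3) lies in one of the $O(k)$ intervals $[jT,(j+2)T]$ with $j$ an integer in $[0,t_{2}/T]$.
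Each recorder escapes erasure in such an interval with probability $e^{-2aT}=k^{-1/2}$, independently of the others.
The probability that at most one does so is at most $(k+1)(1-k^{-1/2})^{k-1}$, which is negligible.
Finally, (4) fails with probability $e^{-k}$.
\end{proof}

Let $s_{1},s_{2},\dots$ be the letters of the successive broadcasts, and let $n(t)$ be the number of broadcasts that start in $[0,t]$.
For $n\geq 2M$, define the word
\begin{equation*}
\Omega_{n}:=s_{n}s_{n-1}\cdots s_{n-2M+1}.
\end{equation*}

\begin{lem}\label{lem:tracking}
Suppose that $(1)$--$(4)$ of Lemma \ref{lem:typical} hold.
Then $n(t_{2})\geq 2M$, and at time $t_{2}$ we have
\begin{equation*}
\vert z-Lh(\Omega_{n(t_{2})})\vert\leq \tau,\qquad \vert z-Lh(\omega_{i})\vert\leq \tau
\end{equation*}
for both leading recorders $\omega_{i}$.
\end{lem}
\begin{proof}
We begin with the recorders.
Fix $t\in [t_{1},t_{2}]$.
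Call a word \textit{correct at time $t$} if it equals $\Omega_{n(t)}$, or if it equals $\Omega_{n(t)-1}$ and the late phase of the $n(t)$-th broadcast has not begun by time $t$.
We claim that both leading recorders are correct at time $t$.

By (2), at least $\lfloor T/\tau\rfloor r\tau/4\geq rT/5\geq 2M+2$ broadcasts start in $[t-T,t]$.
By (1), all receptions after time $\Delta$ take place during broadcasts, and $s_{j}\neq s_{j+1}$.
After a recorder has received $s_{j}$, it begins with $s_{j}$.
As long as it is not erased, each subsequent broadcast therefore adds exactly one letter to it, and does so before its late phase.
Consequently, a recorder that is not erased in $[t-T,t]$ is correct at time $t$, and has length $2M$.
By (3), both leading recorders have length $2M$.

It remains to consider a recorder of length $2M$ at time $t$ that was erased in $[t-T,t]$.
Its letters come from consecutive broadcasts, one from each, and all these broadcasts except possibly the earliest started after its last erasure.
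Since $2M\geq 2$, the $n(t)$-th broadcast started after that erasure.
So this recorder is correct as well, and the claim follows.

We turn to the reader.
Let $t'$ be the time of the last refresh up to $t_{2}$; by (4), $t'\geq t_{1}$.
The word $\omega_{0}$ is correct at time $t'$.
If it then equals $\Omega_{n(t')-1}$, the late phase of the current broadcast is still to come, and $\omega_{0}$ receives $s_{n(t')}$ in that phase at the latest.
It receives every later broadcast too.
Thus, during $(t',t_{2}]$, the word $\omega_{0}$ changes at most once per broadcast, and at time $t_{2}$ it equals $\Omega_{n(t_{2})}$ or $\Omega_{n(t_{2})-1}$.
The values of $h$ on these two words differ by at most $1$.
In view of the claim and of $L\leq \tau/10$, it suffices to prove that $B:=\vert z-Lh(\omega_{0})\vert$ satisfies
\begin{equation}\label{eq:lag}
B(t_{2})\leq \tau/16+L.
\end{equation}

We may assume $B(t_{2})>0$.
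As $B(t')=0$, there is a last time $t''\in (t',t_{2}]$ at which $B$ jumps away from $0$.
During $[t'',t_{2}]$, every tick lowers $B$ by $1$, and every change of $\omega_{0}$ raises it by at most $L$.
Let $l:=\lfloor (t_{2}-t'')/\tau\rfloor$.
By (2), the interval $[t'',t_{2}]$ contains at least $l\tau/16$ ticks, and meets at most $2r\tau(l+1)+1$ broadcasts.
Since $2rL\leq 1/16$,
\begin{equation*}
B(t_{2})\leq L\left(2r\tau(l+1)+1\right)-\frac{l\tau}{16}\leq \frac{\tau}{16}+L,
\end{equation*}
which is (\ref{eq:lag}).
\end{proof}

\subsection{Rayleigh quotient estimates}
\begin{prop}\label{prop:rayleigh}
For every stationary probability measure $\mm$ of $P_{0}$, the function $z:V_{0}\to \mathbb{R}$ satisfies
\begin{equation*}
\EE_{\mm}(z)\leq 1,\qquad \Var_{\mm}(z)\geq 10^{-9}\,T^{2}.
\end{equation*}
\end{prop}
\begin{proof}
Start the process from $\mm$, so that its law at time $t_{2}$ is again $\mm$.
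Let $\epsilon$ be the negligible probability that one of the conditions in Lemma \ref{lem:typical} fails.

Only ticks and refreshes change $z$.
A tick changes it by at most $1$, and a refresh by at most $ML$.
By Lemma \ref{lem:tracking}, on a set of states of $\mm$-measure at least $1-\epsilon$, a refresh changes it by at most $\tau$.
Using $a\leq k^{-24}$ and (\ref{eq:scales}), we get
\begin{equation*}
2\EE_{\mm}(z)\leq \frac{1}{8}+a\tau^{2}+a\epsilon(ML)^{2}\leq 2.
\end{equation*}

The letters $s_{j}$ are independent and uniform, and they are independent of $n(t_{2})$.
Conditionally on $n(t_{2})\geq 2M$, the word $\Omega:=\Omega_{n(t_{2})}$ is therefore uniform in $A^{2M}$.
With conditional probability $(1-1/M)^{2M}\geq 1/16$ it has no marked letter, and then $h(\Omega)=0$.
There are at least $M$ positions $j$ with $\vert j-M\vert\leq M/2$.
So $h(\Omega)\geq M/2$ with conditional probability at least $1-(1-1/M)^{M}\geq 1/2$.
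Lemma \ref{lem:tracking} now gives
\begin{equation*}
\mm(\{z\leq \tau\})\geq \frac{1}{20},\qquad \mm(\{z\geq ML/2-\tau\})\geq \frac{1}{3}.
\end{equation*}
From $\Var_{\mm}(z)=\frac{1}{2}\sum_{x,y}(z(x)-z(y))^{2}\mm(x)\mm(y)$ and (\ref{eq:scales}), we conclude that
\begin{equation*}
\Var_{\mm}(z)\geq \frac{1}{60}\left(\frac{ML}{2}-2\tau\right)^{2}\geq \frac{(ML)^{2}}{300}\geq 10^{-9}\,T^{2}.\qedhere
\end{equation*}
\end{proof}

The main theorem follows by assembling Propositions \ref{prop:realization}, \ref{prop:curvature} and \ref{prop:rayleigh}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $K$, take $a:=8K$.
By Propositions \ref{prop:curvature} and \ref{prop:rayleigh}, Proposition \ref{prop:realization} applies with $\eta=4K$, $f=z$ and $\Lambda=10^{9}/T^{2}$.
We obtain a finite, simple, strongly connected directed graph with $\ric(S)\geq 2K$ and $\lambda(S)\leq 2\Lambda$.
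Let $P:=(I+S)/2$.
The joint convexity of $W$ gives $\ric(P)\geq K$.
Since $\log k\geq \log(1/a)/25$,
\begin{equation*}
\lambda(P)=\frac{\lambda(S)}{2}\leq \frac{16\cdot 10^{9}\,a^{2}}{\log^{2}k}\leq \frac{10^{13}\,a^{2}}{\log^{2}(1/a)}\leq \frac{C\,K^{2}}{\log^{2}(1/K)}
\end{equation*}
for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orders}]
The lower bounds are contained in Theorem \ref{thm:lower} and Proposition \ref{prop:gamma}.
The upper bounds follow by applying (\ref{eq:relations}) to the kernels of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Yamada \cite{Y} extended the curvature of Lin-Lu-Yau to directed graphs by using the measures $(1-\epsilon)\delta_{x}+\epsilon S_{x}$ and letting $\epsilon\to 0$.
By convexity, his curvature is at least $\ric(S)$.
Our graphs thus show that it admits no bound of Lichnerowicz type for the Chung Laplacian, even up to a constant factor.
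In particular, the kernel $(P+P^{*})/2$ in Theorem 8.2 of \cite{OSY} cannot be replaced by $P$.
\end{rem}

\begin{rem}
Theorems \ref{thm:lower} and \ref{thm:main} also hold for the symmetric distance obtained by forgetting the orientation of the arcs.
The proof of Theorem \ref{thm:lower} uses only that $d\geq 1$ off the diagonal and $d\leq 1$ on arcs.
For Theorem \ref{thm:main}, forgetting the orientation can only lower the cost of the couplings in Proposition \ref{prop:realization}, and each of them then serves for both directions of its arc.
\end{rem}

\end{document}
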